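\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Lipschitz contact equivalence]{Lipschitz contact equivalence of map germs from $\R^3$ to $\R^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, for every $p$, the Lipschitz map germs $(\R^3,0)\to(\R^p,0)$ definable in a polynomially bounded o-minimal structure, up to Lipschitz contact equivalence. The equivalence is not assumed to be definable. The complete invariant is a finite labelled graph on a sphere, which extends the minimal pizza of a function of two variables. In all dimensions, we show that a definable bi-Lipschitz change of variables lifts to a contact equivalence of two such maps exactly when it matches their norms and a homotopy class. In six or more variables no algorithm decides the equivalence.
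\end{abstract}

\maketitle

\section{Introduction}

Polynomial germs of bounded degree fall into finitely many Lipschitz contact classes (see \cite{BCFR}, \cite{RV}), so one expects discrete invariants to separate the classes. For definable functions of two variables and definable equivalences, Birbrair, Fernandes, Gabrielov and Grandjean \cite{BFGG} found a complete invariant, the minimal pizza. Birbrair and Mendes \cite{BMen} extended it to tuples of such functions under a componentwise equivalence, and named the classification of map germs as the next question. In more variables, Pham and Bui \cite{PB} constructed invariants of functions. For distance functions the problem becomes one of ambient geometry, solved by Birbrair and Medeiros \cite{BMed} for normally embedded surfaces in $\R^3$ with an isolated singularity.

This paper extends the theorem of \cite{BFGG} in three directions at once: the source is $\R^3$, the target is any $\R^p$, and the equivalence may be given by arbitrary bi-Lipschitz homeomorphisms. We prove that two definable Lipschitz germs $(\R^3,0)\to(\R^p,0)$ are Lipschitz contact equivalent if and only if their minimal pizzas are equivalent (Theorem \ref{maps}). The pizza of $F$ is a sphere assembled from finitely many planar pictures of $|F|$, taken at different scales. Each picture is a graph whose edges carry one-dimensional pizzas. One adds signs if $p=1$, winding numbers if $p=2$, and a degree if $p=3$. In particular, the change of variables in an equivalence can always be taken definable. The passage from $|F|$ to $F$ holds in all dimensions (Theorem \ref{lift}); it is a Lipschitz counterpart of Nishimura's degree criterion for topological contact equivalence (see \cite{Ni}, \cite{RV}). We do not classify germs in four or five variables. From six variables on, the problem is undecidable (Proposition \ref{undec}).

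As in \cite{BFGG}, the basic tool is the Preparation Theorem \cite{DS}. The use of a link over a non-archimedean field comes from Valette \cite{V} and from Halupczok and Yin \cite{HY}. Our tree of balls is a bi-Lipschitz analogue of the riso-tree of Bradley-Williams and Halupczok \cite{BH}.

\section{Basic definitions}

\begin{definition}
Germs $F,G:(\R^n,0)\to(\R^p,0)$ are \emph{Lipschitz contact equivalent} if there are germs of bi-Lipschitz homeomorphisms $h$ of $(\R^n,0)$ and $H(x,w)=(h(x),H_x(w))$ of $(\R^n\times\R^p,0)$ with $H_x(0)=0$ and $H_x(F(x))=G(h(x))$. We call $h$ the \emph{base} of the equivalence. Nonnegative function germs $f,g$ are \emph{similar} if $f/N\le g\circ h\le Nf$ for a bi-Lipschitz germ $h$ and a constant $N$.
\end{definition}

Fix a polynomially bounded o-minimal structure on $\R$ with field of exponents $\F$; see \cite{D} for the standard facts. Until Section 5, $f$ and $g$ are nonnegative continuous definable germs on $(\R^3,0)$.

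Let $R$ be a nonprincipal ultrapower of $\R$ indexed by $\mathbb N$. Definable sets over $R$ may have parameters; they are special cases of internal sets (ultraproducts of real sets). Let $\OO$ be the ring of finite elements, $\st:\OO\to\R$ the standard part, and $v:R\to\Gamma\cup\{\infty\}$ the valuation with ring $\OO$. We call $v(z)=v(|z|)$ the \emph{level} of $z$. We write $a\asymp b$ if $v(a)=v(b)$, and $a\ll b$ if $v(a)>v(b)$. Fix an infinitesimal $t>0$ and embed $\F$ in $\Gamma$ by $\alpha\mapsto v(t^\alpha)$.

Lipschitz constants are always real. An internal Lipschitz map $h$ with finite values has a \emph{reduction} $\bar h(\st z)=\st h(z)$. Reductions of definable sets and maps are definable \cite{MS}. In $R$, a decreasing sequence of nonempty internal sets has nonempty intersection. This gives the \emph{overspill} principle: an internal property valid for $\lambda_1<v(z)<\lambda_2$ is valid on a set $r_2<|z|<r_1$ with $v(r_i)=\lambda_i$, and an internal function finite on the first set has a real bound on such a second set. The same holds for $\{v(z)>\lambda_1\}$.

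\begin{theorem}[\cite{DS}]\label{prep}
For a definable function $u$ on $R^k\times R$ there is a finite definable partition on each piece of which
$$u(x,y)=a(x)\,|y-\theta(x)|^\alpha\,\eta(x,y),\qquad |\eta-1|<1/2,\quad y\ne\theta(x),$$
with $a,\theta$ definable and $\alpha\in\F$.
\end{theorem}

For a definable function $u$ of one variable this gives the following.
\begin{itemize}
\item[(P1)] There is a finite set $P$ such that the sign and level of $u$ are constant on each interval $\{v(x-x_0)>\lambda\}$ missing $P$.
\item[(P2)] After removing finitely many levels, $u(x)\asymp cx^\alpha$ for $x>0$ on each remaining interval of levels.
\item[(P3)] Outside finitely many levels, $v(xu'(x))\ge v(u(x))$.
\end{itemize}
For (P3), apply (P2) to $u$ and $u'$ and use the mean value theorem on $[x,2x]$.

\begin{definition}
Let $u\ge0$ be continuous and definable on a closed interval of $R$. A \emph{zone} is a maximal convex set $Z$ on which $v(u)$ is constant. It is labelled by its \emph{order} $q=v(u|_Z)$ and its \emph{width} $\mu=\min\{v(y-y'):y,y'\in Z\}$. The ordered set of labelled zones is the \emph{profile} of $u$.
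\end{definition}

A \emph{ramp} is an interval of zones on which $\mu$ is a monotone bijection onto an open interval of $\Gamma$ and $q=\alpha\mu+\gamma$, with $\alpha\in\F\setminus\{0\}$. By Theorem \ref{prep}, a profile consists of finitely many maximal ramps and finitely many other zones. The labels of these zones, with $\alpha$, $\gamma$ and the two limit widths of each ramp, form a finite \emph{word} which determines the profile. This is a form of the minimal pizza of \cite{BFGG}. A family of profiles depending on a level $\lambda$ is \emph{affine} if the length of the word and the exponents $\alpha$ are constant, and the other entries are affine in $\lambda$ with slopes in $\F$, or identically $\infty$. The next lemma is the theorem of \cite{BFGG} in the form that we need.

\begin{lemma}\label{one}
There is at most one increasing label-preserving bijection between the profiles of $u$ and $\tilde u$. If it exists, it is induced by an increasing piecewise linear bi-Lipschitz bijection $k$ with $\tilde u\circ k\asymp u$.
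\end{lemma}

\begin{proof}
Uniqueness holds because each label occurs finitely many times. Prepare both functions, and add breakpoints so that the zones containing breakpoints correspond. The gap between two consecutive such zones lies in an interval $[b_0,b_1]$ where $u\asymp c|y-\theta|^\alpha$ with $\alpha\neq0$. Say $\theta\le b_0$. The zones of the gap are then the level sets of $\mu=v(y-\theta)$. Comparing labels, we find for $\tilde u$ that $\tilde\theta\le\tilde b_0$ and $\tilde b_i-\tilde\theta\asymp b_i-\theta$. Put
$$c_0=2\max(b_0-\theta,\tilde b_0-\tilde\theta),\qquad c_1=\tfrac12\min(b_1-\theta,\tilde b_1-\tilde\theta).$$
Let $k$ translate $\theta+[c_0,c_1]$ to $\tilde\theta+[c_0,c_1]$; this preserves orders. There remains one closed interval in each zone containing breakpoints, and the level of its length is the width of the zone. Extend $k$ to these intervals affinely.
\end{proof}

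Let $S$ be the unit sphere of $R^3$. We write $f$ also for the function $z\mapsto f(tz)$ on $S$. For $a\in S$ and $\lambda\ge0$, the \emph{closed} and \emph{open balls} of level $\lambda$ are
$$B(a,\lambda)=\{z\in S:v(z-a)\ge\lambda\},\qquad U(a,\lambda)=\{z\in S:v(z-a)>\lambda\}.$$
Points are closed balls of level $\infty$. Near $a$ we take coordinates by projecting to the real tangent plane at $\st a$. The reduction $\bar B$ of $B=B(a,\lambda)$ is the real sphere if $\lambda=0$. If $0<\lambda<\infty$, it is the real plane, by $z\mapsto\st((z-a)/r)$ with $r>0$, $v(r)=\lambda$. Its points are the open balls of level $\lambda$ in $B$. Let $E_B\subset\bar B$ be the set of those on which $v(f)$ is not constant. By invariance of domain, internal bi-Lipschitz maps between spaces of equal dimension take balls onto balls of the same level.

\begin{definition}
An open ball $U$ of level $\lambda$ is \emph{cylindrical} if it has a definable bi-Lipschitz chart onto $\{(x,y):v(x),v(y)>\lambda\}$ in which $f\asymp u(y)$, with $u\ge0$ continuous and definable. It is \emph{weakly cylindrical} if $U\times\{v(\tau)>\lambda\}$ has an internal bi-Lipschitz chart onto $\{v>\lambda\}\subset R^3$ in which $f\asymp u(y)$, for such a function $u$ of one coordinate $y$. Here $f$ is taken independent of $\tau$.
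\end{definition}

Both properties pass to smaller open balls. Let $U$ be cylindrical and $v(r)=\lambda$. By overspill and (P2), the chart extends to a square of size $\epsilon r$ with $\epsilon>0$ real, and
\begin{equation}\label{tails}
u(y)\asymp c_\pm|y|^{\alpha_\pm}\quad\text{for }\delta\le\pm y\le\epsilon r,\qquad\text{where }0<\delta\ll r.
\end{equation}
The profile of $u$ on $[-\epsilon r,\epsilon r]$ does not depend on small $\epsilon$. We call it the \emph{profile of $U$}.

\begin{lemma}\label{slab}
Let $\Psi$ be an internal bi-Lipschitz bijection of $\{v>\lambda\}\subset R^d$ with $\tilde u(y\circ\Psi)\asymp u(y)$. Then $\Psi$ takes the slabs $\{y\in Z\}$ over zones to slabs over zones, and induces a monotone label-preserving bijection of the profiles.
\end{lemma}

\begin{proof}
Extend $\Psi^{\pm1}$ to small cubes of size $\asymp r$. The image of a segment in a slab is an internal path along which $v(\tilde u)$ is constant. By the intermediate value theorem it stays in one slab. Using also $\Psi^{-1}$, we get a bijection of zones which preserves orders and, by the same theorem, betweenness. Widths are preserved because $\mu(Z)$ is the least level of the side of a cube contained in the slab.
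\end{proof}

By \eqref{tails}, near a cylindrical point the set $E_B$ is either empty or the line $y=0$ of the reduced chart. The profile is well defined once this line is co-oriented, and it is locally constant along the line. Off the line, $v(f)$ is locally constant.

A \emph{tree} is a finite set of closed balls, called \emph{nodes}, which contains $S$ and the smallest closed ball around any two nodes. Its minimal nodes other than $S$ are \emph{leaves}. Let $B=B(a,\lambda_2)\neq S$ be a node and $B^+=B(a,\lambda_1)$ its parent. Put $U_B=U(a,\lambda_1)$. The corresponding point of $\overline{B^+}$ is a \emph{puncture}, and $U_B\setminus B$ is the \emph{ring} of $B$.

\begin{definition}\label{adm}
A tree is \emph{admissible} for $f$ if:
\begin{enumerate}
\item every open ball containing no node is cylindrical;
\item $E_B$ is definable for each node $B$ of finite level;
\item for each ring there are finitely many half-lines, called \emph{rays}, whose union is $E_{B(a,\lambda)}\setminus\{0\}$ for all $\lambda_1<\lambda<\lambda_2$; the profile on each ray, and the order $v(f)$ on each complementary \emph{sector}, are affine in $\lambda$;
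\item the half-branches of $E_{B^+}$ at the puncture of $B$, and those of $E_B$ at infinity, are tangent to rays of the ring of $B$.
\end{enumerate}
\end{definition}

One may \emph{subdivide} a ring by adding a node $B(a,\lambda)$ with $\lambda_1<\lambda<\lambda_2$. This preserves admissibility.

\begin{definition}
The \emph{plate} of a node $B$ of an admissible tree is $\bar B$, with a circle of directions added at infinity and in place of each puncture. The plate of a point is an unmarked disc. The components of $E_B$ minus the punctures are \emph{edges}, labelled by their profiles. The complementary components are \emph{faces}, labelled by their orders. We represent a ring by an annulus $S^1\times[0,1]$, with its rays and sectors labelled as in (3). Gluing these pieces along their circles of directions, the \emph{seams}, gives a labelled sphere, called a \emph{pizza of $f$}. An \emph{equivalence} of pizzas is a homeomorphism which preserves plates, rings, edges, rays, levels and labels.
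\end{definition}

\begin{remark}\label{comb}
Equivalence is a finite combinatorial condition. Suppose we have bijections of nodes, rays, sectors, edges, ends of edges and faces which respect levels, labels and incidences, including the sides of edges. Suppose that the order of rays and ends is preserved along all seams, or reversed along all seams. Then we get a homeomorphism of regular neighbourhoods of the graphs formed by seams, rays and edges. It extends over the complementary pieces, which are spheres with holes.
\end{remark}

\section{Main theorem for functions}

\begin{theorem}\label{main}
Every nonnegative continuous definable germ on $(\R^3,0)$ has a pizza, with all numerical data in $\F\cup\{\infty\}$. Germs with equivalent pizzas are similar by a definable homeomorphism.
\end{theorem}

We begin with existence. Prepare $f$ in a real chart of $S$. There is a finite set $P\subset R$ such that over each interval of $R\setminus P$ we have $C^1$ functions $\theta_1<\dots<\theta_m$, and $f\asymp a(x)|y-\theta_j(x)|^\alpha$ on each band cut out by their graphs. Enlarge $P$ so that (P1) holds for all $a$, $\theta_i-\theta_j$ and $\theta_i'$. Call an open ball $U=I\times J$ \emph{good} if $I$ misses $P$ and $\theta_i'$ is finite on $I$ whenever the graph of $\theta_i$ meets $U$.

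\begin{lemma}\label{good}
A good ball is cylindrical, with $u=f(x_0,\cdot)$ for any $x_0\in I$. There are a definable curve $\mathcal C\subset S$ and a finite set $A\subset S$ such that $v(f)$ is constant on open balls missing $\mathcal C$, and open balls missing $A$ are cylindrical.
\end{lemma}

\begin{proof}
If $I$ misses $P$, then $\theta_i(I)$ is a point or an open ball of $R$, by the mean value theorem. Hence, if the graph of $\theta_i$ misses $U$, the sign and level of $y-\theta_i(x)$ are constant on $U$. If $U$ is good, the other graphs stay in $U$ over all of $I$. Let $k(x,\cdot)$ take $\theta_i(x)$ to $\theta_i(x_0)$ for these graphs, be affine between them and have slope $1$ outside. Since $v(\theta_i-\theta_j)$ is constant, $(x,k(x,y))$ is bi-Lipschitz. Each $y-\theta_j(x)$ has the sign and level of $k(x,y)-\theta_j(x_0)$. Thus $f(x,y)\asymp f(x_0,k(x,y))$ on the bands, and by continuity on the graphs.

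Prepare $f$ also with $x$ and $y$ exchanged. Let $\mathcal C$ be the closure of the union of all graphs and all lines over the exceptional sets, for both preparations. Let $A$ be the set of points where $\mathcal C$ is not a $C^1$ curve. A ball which is not good meets a vertical line of $\mathcal C$, or a graph of infinite slope. So it contains a piece $x=\xi(y)$, $y\in J$, of $\mathcal C$ with $\xi'\ll1$. If it is not good for the second preparation either, it also contains a piece $y=\zeta(x)$, $x\in I$, with $\zeta'\ll1$. The function $x-\xi(\zeta(x))$ has a zero in $I$, so these pieces cross at a point of $A$. Finally, take the union over finitely many charts.
\end{proof}

\begin{lemma}\label{slice}
Take coordinates centred at $a\in S$, with a given real direction as the positive $x$-axis. Outside finitely many levels $\lambda=v(x)>0$, the ball $U((x,0),\lambda)$ is cylindrical, and its profile is that of $f(x,\cdot)$ on $[-\epsilon x,\epsilon x]$ for small real $\epsilon$. This profile is affine on each remaining interval of levels.
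\end{lemma}

\begin{proof}
Prepare $f$ in these coordinates. If a graph meets the ball, then $\theta_i\ll x$ at the meeting point, so $\theta_i'\ll1$ by (P3). Hence the ball is good outside finitely many levels. The word of $f(x,\cdot)$ is computed from the signs and levels of $x$, of the coefficients $a(x)$, and of $\theta_i(x)$ and $\theta_i(x)-\theta_j(x)$, by finitely many $\F$-linear operations and comparisons. Now apply (P2).
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Take the tree generated by the points of $A$. Condition (1) of Definition \ref{adm} holds. For any closed ball $B$ of finite level, $E_B$ lies in the reduction of $\mathcal C$, and is a closed one-dimensional submanifold away from finitely many points. This gives (2).

Use polar coordinates at $a\in A$, with a semialgebraic angular parameter $\sigma$. For all but finitely many $\sigma$, the half-line meets $\mathcal C$ at finitely many radii $r_j(\sigma)$. By Theorem \ref{prep}, these radii have finitely many levels when $\st\sigma$ avoids a certain finite set. So, outside finitely many levels, $E_{B(a,\lambda)}\setminus\{0\}$ lies in a fixed finite union of half-lines. Being a closed one-dimensional submanifold of the punctured plane, it is a union of some of them. Lemma \ref{slice} and (P2) now give (3) after subdivision.

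If the positive $x$-axis is not a ray, then for a small real $\epsilon$ the order of $f$ is constant on $[x,2x]\times[-\epsilon x,\epsilon x]$ for each $x$ with $\lambda_1<v(x)<\lambda_2$. By overspill, applied to the ratio of the extreme values of $f$, this persists for small $x$ of level $\lambda_1$ and large $x$ of level $\lambda_2$. This gives (4).

All choices can be made in the elementary subfield of $R$ formed by the values at $t$ of real definable functions. Its value group is $\F$, so the data lie in $\F\cup\{\infty\}$.
\end{proof}

\begin{proposition}\label{glue}
An equivalence between pizzas of $f$ and $g$ is induced, on faces, edges, sectors, rays and point leaves, by a definable bi-Lipschitz homeomorphism $h$ of $S$ with $g\circ h\asymp f$. Likewise, an equivalence between the parts of two pizzas lying in $U_B$ and $U_{B'}$ is induced by such a map $U_B\to U_{B'}$.
\end{proposition}

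\begin{proof}
After a reflection, the equivalence preserves orientation. We may subdivide corresponding rings at equal levels.

\emph{Step 1: rings.} Move the centres of two corresponding rings to $0$. Apply a real semialgebraic homogeneous bi-Lipschitz map which is a rotation near each ray, so that corresponding rays coincide. Outside narrow real angles around the rays we then have $f\asymp g$, and there we let $h$ be the identity.

Write one such angle as $|y|\le\epsilon x$. After subdivision, Lemmas \ref{slice} and \ref{one} give for each $x$ an increasing piecewise linear bi-Lipschitz bijection $k(x,\cdot)$ of $[-\epsilon x,\epsilon x]$ with $g(x,k(x,y))\asymp f(x,y)$. By overspill the number of pieces and the constants are bounded, so $k$ can be chosen definable. It is continuous outside finitely many values of $x$ \cite[Ch.~6, \S2]{D}.

Let $M(x)$ be the supremum of $|\partial_xk(x,\cdot)|$ over the points where $k$ is $C^1$. Choose definably such a point $y(x)$ with $|\partial_xk|\ge\frac12\min(M(x),1/t)$. By (P3), the derivatives of $y(x)$ and $k(x,y(x))$ are finite outside finitely many levels. By the chain rule, so is $M(x)$. After subdividing again, $h(x,y)=(x,k(x,y))$ is bi-Lipschitz on each ring. By overspill it extends, with the same properties, slightly into the two adjacent nodes. At a point leaf it extends by continuity.

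\emph{Step 2: a real map of the plates.} Fix corresponding nodes $B,B'$ of finite level, rescaled to unit size. Near each puncture, and near infinity, the ring maps have definable bi-Lipschitz reductions. These match the half-branches of $E_B$ and $E_{B'}$ as the equivalence does, since they respect the angles and the orientation. We extend them to a definable locally bi-Lipschitz homeomorphism $\psi$ of the punctured surfaces $\bar B$ and $\bar B'$ which induces the given correspondence of edges and faces.

Cut off the ends of $\bar B$ along circles transverse to $E_B$, and those of $\bar B'$ along their images. We get compact surfaces $D,D'$. In each, the boundary and the edges form a definable graph with no two half-branches tangent, because bi-Lipschitz maps preserve this property. Such a graph can be cut into short $C^1$ arcs which lie, with angular room to spare, in thin rhombi around their chords, the rhombi having disjoint interiors. Moving each arc to its chord, piecewise linearly on the perpendicular segments, is a definable bi-Lipschitz map. So we may assume both graphs polygonal. (If $B=S$, first identify the sphere with the surface of a cube, with the graph inside one face.)

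As in Remark \ref{comb}, there is a piecewise linear homeomorphism $D\to D'$ inducing the correspondence. On $\partial D$ it differs from the prescribed map by an increasing definable bi-Lipschitz map which fixes the ends of the edges. Linear interpolation in a collar removes this difference and gives $\psi$.

\emph{Step 3: local lifts.} A \emph{lift} over a real open set $V$ is a continuous map $h$ on $\st^{-1}V$ with $\bar h=\psi$ and $g\circ h\asymp f$ which, over each compact subset of $V$, is definable and satisfies
$$\|Dh\|\le N,\qquad \det Dh\ge1/N$$
off a curve, for some real $N$. Such a map is quasiregular, hence open and discrete with positive local degrees \cite[Ch.~I]{Ri}. On a small real disc it has degree $1$, as $\psi$ does. So it is locally bi-Lipschitz and maps $\st^{-1}V$ bijectively onto $\st^{-1}\psi(V)$.

Near the ends, the ring maps are lifts. Near a point of a face, $\psi$ itself is a lift. Near a point of an edge, take oriented cylindrical charts for $f$ and $g$ with matching co-orientations. By Lemma \ref{one} we may assume that they have the same function $u$. In these charts $\psi$ preserves both half-planes $\pm y\ge0$. With $\delta$ as in \eqref{tails}, a lift is given by
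$$h(x,y)=\begin{cases}\psi(x,0)+(0,y),&|y|\le\delta,\\ \psi(x,y\mp\delta)\pm(0,\delta),&\pm y\ge\delta.\end{cases}$$
Indeed, it preserves $y$ in the strip, and the sign and level of $y$ outside it.

\emph{Step 4: gluing.} Let $h_0$ be a lift near a closed set $Y_0$. Let $h_1$ be a lift near a compact set $Y_1$, with values in one oriented cylindrical chart of $g$. We construct a lift near $Y_0\cup Y_1$ which equals $h_0$ away from $Y_1$. Shrink the neighbourhoods so that one $N$ serves on their intersection, and put $d=h_1-h_0$ in the chart. The values of $d$ are infinitesimal.

We claim that $W=\{|\det Dd|\ge1/N\}$ has finite reduction. Otherwise a coordinate projection of $W$ contains an interval of non-infinitesimal length. Along a definable section of $W$ over this interval, the derivative of $d$ has norm at least $1/(2N^2)$. By o-minimality, on a subinterval of non-infinitesimal length some component of $d$ is monotone with derivative at least $1/(4N^2)$ in absolute value. This contradicts $d\ll1$.

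Choose a real definable Lipschitz function $0\le\chi\le1$ which equals $1$ near $Y_1$, has compact support in the domain of $h_1$, and equals $0$ or $1$ near each point of $\st W$. Put $h=(1-\chi)h_0+\chi h_1$. Up to an infinitesimal, $Dh=Dh_0+\chi Dd$. For $2\times2$ matrices,
$$\det(Dh_0+\chi Dd)=(1-\chi)\det Dh_0+\chi\det Dh_1-\chi(1-\chi)\det Dd.$$
Hence $\det Dh\ge1/(2N)$. On each ball $\st^{-1}(b)$, the maps $h_0$ and $h_1$ induce the same bijection of profiles, by Lemma \ref{slab} and the uniqueness in Lemma \ref{one}. So $h_0(z)$ and $h_1(z)$ lie in one slab. The slab is convex, whence $g(h(z))\asymp f(z)$. Thus $h$ is a lift.

Finitely many such steps give a lift over the whole punctured surface which equals the ring maps near the ends. Together, all these maps form a definable homeomorphism $h$ with $Dh$ and $Dh^{-1}$ bounded off a curve. It is therefore bi-Lipschitz.
\end{proof}

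The next lemma completes the proof of Theorem \ref{main}.

\begin{lemma}\label{descent}
If $g\circ h\asymp f$ for a definable bi-Lipschitz homeomorphism $h$ of $S$, then the germs $f$ and $g$ are similar by a definable homeomorphism which preserves the norm.
\end{lemma}

\begin{proof}
The map $h$ belongs to a real definable family, and all constants are bounded by a real $N$. By transfer and o-minimality, for each small real $s>0$ the family contains an $N$-bi-Lipschitz homeomorphism $h_s$ of the sphere with $f(sz)/N\le g(sh_s(z))\le Nf(sz)$. Choose $h_s$ definably and put $\phi(sz)=sh_s(z)$. Near $0$ this is a homeomorphism, with bounded derivative along spheres. If $D\phi$ were unbounded, it would tend to infinity along a definable arc $\gamma$ with $|\gamma(s)|=s$. But $\gamma'$ and $(\phi\circ\gamma)'$ are bounded, as $|\phi(\gamma(s))|=s$, and $\gamma'$ has radial component $1$. So $D\phi$ is bounded along $\gamma$, a contradiction. The same applies to $\phi^{-1}$.
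\end{proof}

\section{Simplification of pizzas}

Let $B$ be a leaf whose ring has levels $\lambda_1<\lambda<\lambda_2$. A function $u(y)$ which is $\asymp c_\pm|y|^{\alpha_\pm}$ on these levels also defines a ring and a plate centred at $0$. Its ring has no rays or two opposite rays, and its edges are horizontal lines. We call $B$ \emph{removable} if its ring and plate are equivalent to those of such a function. This is a finite test, since the profile of $u$ can be read from the sectors and from the labels met on crossing the plate.

\begin{lemma}\label{leaf}
If $B$ is removable, then $U_B$ is cylindrical. If some open ball containing the leaf $B$ is weakly cylindrical, then $B$ is removable.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{glue}. For the second, take the origin in $B$, and let $\Psi$ be the chart over $U(0,\lambda)$, with $\Psi(0)=0$. By taking $\lambda$ close to $\lambda_2$ we may assume that $\lambda>\lambda_1$ and that $u\asymp c_\pm|y|^{\alpha_\pm}$ on the levels between $\lambda$ and $\lambda_2$. Extend $u$ by these formulas to the whole ring.

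At each finite level $\nu\in(\lambda,\lambda_2]$, the rescaled reduction of $\Psi$ is a homeomorphism of $\R^3$. It takes $E_{B(0,\nu)}\times\R$ to a finite union of planes $y=\text{const}$, and it preserves labels by Lemma \ref{slab}. For $\nu<\lambda_2$ there is at most one plane. If there is none, $v(f)$ is constant near $B$, hence on $U_B$ by Definition \ref{adm}(3), and we are done.

Otherwise there are exactly two rays. For a real direction $\omega$ which is not a ray, the $y$-coordinate of $\Psi(r\omega,0)/r$ is not infinitesimal when $\lambda<v(r)<\lambda_2$. So its sign does not depend on $r$, and it defines an upper and a lower sector. The labels of the rays, co-oriented upwards, and of the sectors agree with those of $u$ on $(\lambda,\lambda_2)$. Being affine, they agree on $(\lambda_1,\lambda_2)$.

If $\lambda_2<\infty$, the reduction at level $\lambda_2$ shows that the edges of $B$ are open arcs, with the same successive faces and labels as the lines of $u$. By overspill, every direction of the upper (lower) sector eventually enters the top (bottom) face. So each edge separates the two sectors at infinity and runs from one ray to the other. Remark \ref{comb} gives the equivalence.
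\end{proof}

We simplify a pizza by two operations.

\smallskip
\textbf{1.} Delete a removable leaf with its ring, and fill in its puncture. The tree stays admissible by Lemma \ref{leaf}. When no removable leaf is left, the tree is \emph{reduced}. By the same lemma, for a reduced tree an open ball is weakly cylindrical if and only if it contains no node.

\smallskip
\textbf{2.} Call the plate of a node $B\ne S$ with one child \emph{trivial} if all its edges join its two seams, and each ray of the two adjacent rings meets exactly one edge. Merge it with these rings into a single ring, keeping the labels at all levels. The labels are now piecewise affine. Subdivision at the level of $B$ undoes this operation, up to equivalence.

\smallskip
Applying operation 1 as long as possible, and then operation 2, gives a \emph{minimal pizza} of $f$.

\begin{example}
Let $f=y^2+x^4+z^{12}$. The plate of $S$ has two faces of order $2$, separated by the circle $y=0$, and punctures at the two poles. Each ring has levels $0<\lambda<2$ and two rays. The profile of a ray has two ramps $q=2\mu+2$ around a zone with $(q,\mu)=(4+4\lambda,1+2\lambda)$. Each leaf has one edge, whose middle zone has label $(12,5)$. The leaves are not removable, because the label of the middle zone varies with $\lambda$. So this pizza is minimal.
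\end{example}

\begin{theorem}\label{functions}
The minimal pizza is unique up to equivalence. For nonnegative continuous definable germs $f,g$ on $(\R^3,0)$ the following are equivalent:
\begin{enumerate}
\item $f$ and $g$ are similar;
\item $f$ and $g$ are similar by a definable homeomorphism;
\item the minimal pizzas of $f$ and $g$ are equivalent.
\end{enumerate}
\end{theorem}

An arbitrary bi-Lipschitz map does not act on $S$, so we need a product structure in the radial direction.

\begin{lemma}\label{flow}
There is a bijection $\Theta:S\times\OO\to\{x\in R^3:|x|\asymp t\}$ with $|\Theta(z,\tau)|=te^\tau$ and $f(\Theta(z,\tau))\asymp f(tz)$, such that $\Theta/t$ is internal and bi-Lipschitz on $S\times[-N,N]$ for each real $N$.
\end{lemma}

\begin{proof}
The function $f$ is H\"older with some exponent $1/m$. Hence $f(x)^m$ is comparable to the distance from $(x,0)$ to the graph of $f^m$. By \cite{NV}, $(\R^4,0)$ has a Lipschitz stratification, with skeleta $X^j$, compatible with this graph, $\R^3\times0$ and the origin. By \cite[Proposition 1.5]{P}, an $L$-Lipschitz vector field tangent to the strata, given on a set between $X^{j-1}$ and $X^j$, extends to such a field on $X^j$ with constant $CL$, where $C$ is fixed.

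Let $s>0$ be infinitesimal and let $x\in R^4$ satisfy $|x|\asymp s$. Take the least $j$ for which there is $b\in X^j$ with $|x-b|\ll s$. By curve selection, the projection $w$ of the vector $b$ to the tangent space of its stratum satisfies $|w-b|\ll s$. The field equal to $0$ on $X^{j-1}$ and to $w$ at $b$ has a finite Lipschitz constant. Extending it, we get a tangent Lipschitz field $\xi$ with
\begin{equation}\label{radial}
|\xi(x')-x'|\le|x'|/2
\end{equation}
for $|x'-x|\le\epsilon s$, with $\epsilon$ real. A finite partition of unity gives such a field on the shell $s\le|x'|\le4s$. By overspill such fields exist for all small real $s$, with a common Lipschitz constant. A dyadic partition of unity then gives a real tangent Lipschitz field satisfying \eqref{radial} near $0$.

Multiply it by $|x|^2/\langle\xi,x\rangle$. The field remains Lipschitz, and its flow $\varphi_\tau$ multiplies the norm by $e^\tau$. For bounded $\tau$ this flow is uniformly bi-Lipschitz and preserves $\R^3\times0$ and the graph. So it changes $f$ by a bounded factor. Put $\Theta(z,\tau)=\varphi_\tau(tz)$.
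\end{proof}

\begin{proof}[Proof of Theorem \ref{functions}]
Take reduced trees for $f$ and $g$, and subdivide all rings at all levels of nodes of either tree. The minimal pizzas are equivalent exactly when the resulting pizzas are. So Theorem \ref{main} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear. We prove $(1)\Rightarrow(3)$; the case $f=g$ gives uniqueness.

By Lemma \ref{flow}, a similarity gives a bijection $\Phi$ of $S\times\OO$, internal and bi-Lipschitz on bounded parts, with $g\circ\Phi\asymp f$. A \emph{block} is the product of a ball in $S$ and a ball in $\OO$ of the same level and kind. The map $\Phi$ takes blocks onto blocks and preserves weak cylindricity. We match the nodes recursively, starting with $S$.

\emph{Plates.} Suppose $\Phi$ takes a block over a node $B$ of finite level onto a block over a node $B'$. Its reduction is a homeomorphism $\bar\Phi:\bar B\times\R\to\bar B'\times\R$. Since the trees are reduced, it takes the lines over punctures onto the lines over punctures. It takes $E_B\times\R$ onto $E_{B'}\times\R$. So it matches punctures, edges and faces. It preserves their incidences and, by Lemma \ref{slab}, their labels.

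Let $B_1$ be a child of $B$, and choose a point $b$ of the block lying over $B_1$. No open block around $\Phi(b)$ of level less than that of $B_1$ is weakly cylindrical. By our subdivision, the child $B_1'$ at the corresponding puncture has the same level as $B_1$. Hence $\Phi(b)$ lies over $B_1'$, and the recursion continues with the blocks around $b$ and $\Phi(b)$.

\emph{Rings.} Take $b$ and $\Phi(b)$ as origins and put $\Phi_r(w)=\Phi(rw)/r$. When $v(r)$ is a level of the ring of $B_1$, the reduction $\bar\Phi_r$ is an $N$-bi-Lipschitz homeomorphism of $\R^3$, with $N$ independent of $r$. It preserves the vertical axis. It takes the \emph{pages} $(\text{ray})\times\R$ onto pages, preserving labels. So, on the unit ball and up to infinitesimal errors,
\begin{itemize}
\item[(a)] $\Phi_r$ changes the distance to the axis by a factor at most $N$;
\item[(b)] $\Phi_r$ takes each page into a page.
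\end{itemize}
By continuity in $r$, the bijection of pages does not depend on $r$. Neither does the winding number $e=\pm1$ of the loop $\Phi_r(S^1\times0)$ around the axis. The reduced loop meets each page exactly once. In the universal cover of the complement of the axis, each step from one meeting to the next advances by at most one page, while the whole loop advances by a full turn. So the loop crosses all pages in their cyclic order, in direction $e$. This matches the rays and sectors, with their co-oriented labels.

\emph{Seams.} Consider the reduction $\bar\Phi$ for $B$ near the origin $b$, or for $B_1$ near infinity. By overspill, its rescalings satisfy (a) and (b) with errors tending to $0$. By (a), the maps $\bar\Phi^{\pm1}$ take the germ of each cone $\{(z,\tau):0<|z|,\ |\tau|\le c|z|\}$ into the germ of such a cone. In these germs, the components of $E\times\R$ correspond to the half-branches of $E$, where $E$ is the curve of the plate. So we get a bijection of half-branches. By (b) it respects tangency to rays.

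The image of a small (respectively large) horizontal circle has winding number $e$ and meets each $(\text{half-branch})\times\R$ exactly once. As above, it crosses them in order, in direction $e$. Arcs of small angle have images of small angle, so this also holds for the linear order of the half-branches tangent to one ray. The arcs of the circle match the adjacent faces.

\emph{Orientation.} In a plane, a small circle around a puncture is homotopic to a large circle in the complement of that puncture. On the sphere, small circles around two punctures are homotopic, with opposite orientations, in the complement of both. Applying $\bar\Phi$ to these homotopies shows that all rings adjacent to a plate have the same sign $e$. So $e$ is the same for all rings, and Remark \ref{comb} gives an equivalence.
\end{proof}

\section{Classification of map germs}

\begin{theorem}\label{lift}
Let $F,G:(\R^n,0)\to(\R^p,0)$ be definable Lipschitz germs. The base $h$ of any Lipschitz contact equivalence between them has the following properties:
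\begin{enumerate}
\item $|F|/N\le|G\circ h|\le N|F|$ for some $N$;
\item $G\circ h$ is homotopic to $\sigma\circ F$, for some $\sigma\in O(p)$, as a germ of a map $\{F\ne0\}\to\R^p\setminus\{0\}$.
\end{enumerate}
Conversely, every definable bi-Lipschitz germ $h$ with these properties is the base of a Lipschitz contact equivalence.
\end{theorem}

\begin{proof}
The maps $H_x$ are uniformly bi-Lipschitz and fix $0$, which gives (1). The homotopy $H_{sx}(F(x))$ joins $G\circ h$ to $H_0\circ F$, and $H_0$ has local degree $\pm1$. This gives (2).

For the converse we may assume that $h$ and $\sigma$ are the identity. Extend $F$ and $G$ to $\R^n$ by radial retraction onto a small closed ball. Put $\rho=|F|$, $\Omega=\{\rho>0\}$, $u_0=F/|F|$ and $u_1=G/|G|$. Then $\|Du_i\|\le C/\rho$. We claim that there is a locally Lipschitz homotopy $u_s:\Omega\to S^{p-1}$ with
\begin{equation}\label{homotopy}
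\|D_xu_s\|\le C/\rho,\qquad|\partial_su_s|\le C.
\end{equation}
For $p=1$ we have $u_0=u_1$. In general there is at least a continuous definable homotopy. Indeed, $\Omega$ has a definable deformation retraction onto a compact definable set, on which a homotopy can be approximated by a definable one.

Since $\rho$ is Lipschitz, Whitney's construction with dyadic cubes gives a triangulation of $\Omega$ whose simplices have finitely many shapes and diameters comparable to $\epsilon\rho$, with $\epsilon$ small. Order the vertices and triangulate the prisms of $\Omega\times[0,1]$ in the usual way. Identify each simplex with the standard one by the order-preserving affine map. Call a continuous map \emph{tame} if its restrictions to the simplices belong to one definable family. Call it \emph{finite} if they form a finite set of definable Lipschitz maps.

Round the values of $u_0$ and $u_1$ at the vertices to a fine finite subset of the sphere, interpolate linearly and normalize. We get finite maps close to $u_0$ and $u_1$. The normalized linear homotopies to them are tame and satisfy \eqref{homotopy}. So these finite maps are joined by a tame homotopy $T$, and it suffices to make $T$ finite without changing its ends.

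Suppose $T$ is finite on the ends and on the $(k-1)$-skeleton. On the other $k$-simplices it has finitely many boundary values. The restrictions with a given boundary value lie in a definable family of continuous maps with that boundary value. Divide its parameter set into finitely many cells over which the family is jointly continuous \cite[Ch.~6, \S2]{D}, and contract each cell definably to a point. This deforms the restrictions, relative to the boundary, to finitely many maps. Deform each of these to a nearby definable Lipschitz map with the same boundary value. All these deformations lie in one definable family. Extend them over the higher simplices $\Delta$ by fixed semialgebraic retractions of $\Delta\times[0,1]$ onto $(\Delta\times0)\cup(\partial\Delta\times[0,1])$, keeping the ends fixed. The new map is tame, and finite on the $k$-skeleton. Induction on $k$ proves the claim.

The maps $\rho u_s$ and $((1-s)\rho+s|G|)u_1$, extended by zero, are Lipschitz. By \eqref{homotopy} and (1) we can select among them a finite chain $F=F_0,\dots,F_l=G$ with $|F_{j+1}-F_j|\le|F_j|/2$. Consider
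$$(x,w)\longmapsto\Big(x,\ w+\min\Big(1,\frac{|w|}{|F_j(x)|}\Big)\big(F_{j+1}(x)-F_j(x)\big)\Big),$$
taken to be the identity where $F_j=0$. The added term is Lipschitz in $x$ and $\frac12$-Lipschitz in $w$, so this map is bi-Lipschitz. It fixes $\R^n\times0$ and takes the graph of $F_j$ to that of $F_{j+1}$. The composite of these maps is the required equivalence.
\end{proof}

For $p=1$ this equivalence is definable. For $p\ge2$ we claim definability only for its base. For $p>n$ condition (2) is automatic.

Let $n=3$ again. On a small sphere, and hence on $S$, the sets $\{F=0\}$ and $\{F\ne0\}$ have finitely many components. In the minimal pizza of $|F|$, mark each face, each point leaf and each zone of the profile of an edge with the \emph{name} of the component in which it lies. Do the same, level by level, for sectors and rays. Names are constant on ramps, and piecewise constant in the level by the preparation in Lemma \ref{slice}, so these data are finite. Add the following \emph{indices}:
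\begin{itemize}
\item if $p=1$, the sign of $F$ on each component of $\{F\ne0\}$;
\item if $p=2$, for each component $\Omega$ of $\{F\ne0\}$ and each adjacent component $Y$ of $\{F=0\}$, the winding number of $F$ along the oriented boundary circle in $\Omega$ of a regular neighbourhood of $Y$;
\item if $p=3$ and the zero of $F$ is isolated, its degree.
\end{itemize}
The result is the \emph{minimal pizza of $F$}. An equivalence must now induce a bijection of names and preserve the indices up to one common sign.

\begin{theorem}\label{maps}
For every $p\ge1$, two definable Lipschitz germs $F,G:(\R^3,0)\to(\R^p,0)$ are Lipschitz contact equivalent if and only if their minimal pizzas are equivalent. In that case the base of the equivalence can be chosen definable.
\end{theorem}

\begin{proof}
Let $h$ be the base of an equivalence. By Theorem \ref{lift}(1) it is a similarity of $|F|$ and $|G|$, and it matches the components. The equivalence in the proof of Theorem \ref{functions} is induced by $\Phi$, so it respects names. Signs and degrees agree up to a common sign by Theorem \ref{lift}(2). For $p=2$, the class in $H_1(\Omega)$ of the circle around $Y$ is Alexander dual to the characteristic function of that component of the complement of $\Omega$ which contains $Y$. By the local conic structure, $h$ therefore preserves these classes up to its orientation sign. So the winding numbers also agree up to a common sign.

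Conversely, let the pizzas be equivalent. Every point of $S$ is a point leaf or lies in a cylindrical ball of a face, edge, sector or ray. So the map of Proposition \ref{glue} matches the components according to their names. This is a definable condition, and we impose it on the maps $h_s$ in Lemma \ref{descent}. We obtain a definable $h$ satisfying Theorem \ref{lift}(1), such that $G\circ h$ and $F$ have the same indices, after a reflection of $\R^p$ if necessary. The germ $\{F\ne0\}$ retracts by deformation onto its trace on a small sphere. Each component of this trace is either the sphere or homotopy equivalent to a graph, with first homology generated by the circles above. Hence the indices determine the homotopy class, and Theorem \ref{lift} applies.
\end{proof}

\begin{remark}
Lemmas \ref{descent} and \ref{flow} hold in any dimension, with the same proofs. For $n=2$, Lemma \ref{flow} and the proof of Lemma \ref{slab} show that the cyclic profile of $|F|$ on the circle is invariant under arbitrary equivalences. Lemma \ref{one}, read on a circle, and Lemma \ref{descent} recover a definable similarity from it. By Theorem \ref{lift}, definable Lipschitz germs $(\R^2,0)\to(\R^p,0)$ are therefore classified by this profile, with its signs up to a global change if $p=1$, and with the absolute value of the degree if $p=2$ and the zero is isolated.
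\end{remark}

Finally, there is no effective classification in all dimensions.

\begin{proposition}\label{undec}
For $n\ge6$, no algorithm decides whether two semialgebraic Lipschitz function germs on $(\R^n,0)$, defined over $\mathbb Q$, are Lipschitz contact equivalent.
\end{proposition}

\begin{proof}
Let $K$ be a locally flat piecewise linear $(n-3)$-sphere with rational vertices in the boundary of $[-1,1]^n$. Let $f_K$ be the distance to the cone over $K$, and let $K_0$ be the standard sphere. If $K$ is unknotted, the cone over a piecewise linear homeomorphism is a similarity of $f_K$ and $f_{K_0}$, so these germs are equivalent by Theorem \ref{lift}. Conversely, an equivalence preserves zero sets, so the complement of $K$ has the homotopy type of a circle. Since $n-3\ge3$, this implies that $K$ is unknotted (see \cite{L}, \cite{Sh}). By \cite{NW}, no algorithm decides whether a knotted sphere of codimension two and given dimension at least three is trivial.
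\end{proof}

\end{document}
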